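# Optimal Bases of Unification Tiles, and Their Existence Modulo Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruni, Montanari and Rossi proved that $3|\Sigma|+3$ tiles generate all and only the pullback squares of substitutions over a signature $\Sigma$. We sharpen this theorem in two ways and determine how far it extends. The least possible number of tiles is $|\Sigma|+2$ if $\Sigma$ contains a constant, and $|\Sigma|+3$ otherwise. A solvable unification problem of graph size $n$ has a derivation with $O(n)$ basic tiles besides $O(n^2)$ symmetry tiles, and both bounds are optimal. Modulo equations, a finite basis need not exist: there is none for associativity and commutativity, and existence is undecidable. If hidden operators are allowed, a finite basis exists exactly when the pullbacks of the theory are recursively enumerable.

## Introduction

The most general unifier (mgu) of two tuples of terms with disjoint variables is a pullback in the category of substitutions. Pullbacks can be pasted together, so unification can be described by local rules. Bruni, Montanari and Rossi (2001) based their tile semantics of logic programming on this fact. Their representation theorem says that an explicit set $\mathcal B(\Sigma)$ of $3|\Sigma|+3$ squares generates all and only the pullbacks. We call any set with this property a *basis*.

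### The cost of a finitary presentation

The theorem leaves open how many tiles a basis needs and how long derivations must be. Its proof is an outline of a nested induction and gives no bound on length.

We give an independent proof that handles each node of a term graph once. It uses $O(n)$ tiles other than symmetries and $O(n^2)$ tiles in all, and no finite basis does better (Theorem 2.3). We then find the exact size of a smallest basis for every finite signature (Theorem 3.4).

### Unification modulo equations

Bruni et al. end by suggesting that their approach should apply to equational theories, such as the structural congruence of a process calculus. The natural conjecture is that every finitely presented theory has a finite basis.

This is false. It fails for semigroups, monoids and groups, commutative or not, and for commutative monoids with additional free operators (Theorem 4.1). Nor can one decide which theories have a finite basis (Proposition 4.2).

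The situation changes if the interior of a derivation may use finitely many hidden operators. Then the evident necessary condition, recursive enumerability of the pullbacks, is also sufficient (Theorem 4.5). This covers every theory with an algorithm that computes finite complete sets of unifiers.

### A digression: Related work and borrowed ideas

The closest earlier result is the representation theorem itself, of which we know no later improvement. The tiles $D_f$ and $D_\nabla$ below are pullbacks in any category with finite products, and squares of this kind go back to Lawvere and Seely (see Seely 1983).

Lack (2004) presents cospans of finite sets by generators and equations. Bonchi, Sobociński and Zanasi (2017) do the same for spans of matrices over a principal ideal domain, with axioms indexed by the scalars. Equations can be used in both directions, whereas tiles can only be pasted, so those problems differ from ours.

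Measuring unification on shared graphs is classical (Paterson and Wegman 1978). The use of extra symbols to obtain finite axiomatizations is due to Kleene (1952) and Craig and Vaught (1958). It was developed for data types by Bergstra and Tucker (1982) and Bergstra and Heering (1994), and Lemma 4.4 adapts their method. Theorem 4.1 follows the pattern of the classical proof that torsion-freeness is not finitely axiomatizable.

### Structure of the paper

Section 1 fixes the notation. Section 2 treats the length of derivations, Section 3 the size of bases, and Section 4 equational theories.

## 1 Background

### 1.1 Notation

Signatures are finite and one-sorted. Given a set $E$ of equations over $\Sigma$, the category $\mathbf{Th}[\Sigma,E]$ has the natural numbers as objects. Its arrows $m\to n$ are the $n$-tuples of terms in $x_1,\dots,x_m$, modulo $E$. We write $\mathbf{Th}[\Sigma]$ when $E$ is empty.

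The composite $a;b$ substitutes $a$ into $b$, and $a_i$ is the $i$-th component of $a$. Tuples are concatenated as $\langle a,b\rangle$ over the same variables and as $a\otimes b$ over disjoint variables. We use the identities $1_n$, the duplicator $\nabla=\langle x_1,x_1\rangle$, the symmetry $\gamma=\langle x_2,x_1\rangle$ and the empty tuples $!_n:n\to0$. Evident subscripts are omitted.

By the unification theorem, a unifiable pair $h:X\to Z$, $g:Y\to Z$ in $\mathbf{Th}[\Sigma]$ has a pullback. The pullback has at most $X+Y$ variables and is unique up to permuting them.

### 1.2 Tiles and derivations

A *square*, or *tile*, $A=[h,g\mid p,q]$ consists of arrows

$$h:X\to Z,\qquad g:Y\to Z,\qquad p:P\to X,\qquad q:P\to Y.$$

In tile logic these are the initial configuration, the trigger, the effect and the final configuration. The objects $X,Y,Z,P$ are the *interfaces*. The *transpose* of $A$ is $A^\top=[g,h\mid q,p]$.

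Squares are composed in parallel by applying $\otimes$ to each side. They are composed horizontally and vertically by

$$[h,g\mid p,q]*[h',p\mid p',q']=[h';h,\ g\mid p',\ q';q],$$

$$[h,g\mid p,q]\cdot[q,g'\mid p',q']=[h,\ g';g\mid p';p,\ q'].$$

Transposition exchanges these two operations, so we usually check only the first. The *identity squares* are $[a,1\mid1,a]$ and $[1,a\mid a,1]$, for all arrows $a$. In a parallel composite, $1$ also denotes $[1,1\mid1,1]$.

**Definition 1.1.** A *derivation over* a set $S$ of squares is an expression built from identity squares and members of $S$ by the three compositions. Its *length* is the number of occurrences of members of $S$. The set $S$ is a *basis* if the squares derivable over it are exactly the pullbacks.

For any arrow $a$ put $R_a=[a,a\mid1,1]$. For $f\in\Sigma$ of arity $k$ put

$$D_f=[f\otimes1_1,\nabla\mid\langle1_k,f\rangle,f],\qquad D_\nabla=[\nabla\otimes1_1,\ 1_1\otimes\nabla\mid\nabla,\nabla].$$

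The set $\mathcal B(\Sigma)$ consists of $R_\gamma,R_\nabla,D_\nabla$ and the *operator tiles* $R_f,D_f,D_f^\top$ for $f\in\Sigma$. All of them are pullbacks in $\mathbf{Th}[\Sigma]$. The three compositions preserve pullbacks, so only pullbacks are derivable over $\mathcal B(\Sigma)$.

### 1.3 Changes of coordinates

Let $\varphi$ be invertible and put $R'_\varphi=[\varphi,1\mid\varphi^{-1},1]$. The squares $R_\varphi$ and $R'_\varphi$ are derivable from each other:

$$R'_\varphi=R_\varphi\cdot[1,\varphi^{-1}\mid\varphi^{-1},1],\qquad R_\varphi=R'_\varphi\cdot[1,\varphi\mid\varphi,1].$$

They also give $R''_\varphi=[\varphi^{-1},1\mid1,\varphi^{-1}]*R'_\varphi=[1,1\mid\varphi^{-1},\varphi^{-1}]$.

**Lemma 1.2.** Any one interface of a square can be transported along $\varphi$ using a single occurrence of $R_\varphi$ or $R_{\varphi^{-1}}$.

*Proof.* For $A=[h,g\mid p,q]$, the interfaces $Z$, $X$ and $P$ are handled by

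$$[h;\varphi,\ g;\varphi\mid p,q]=(R_\varphi*[h,1\mid1,h])\cdot A,$$

$$[\varphi;h,\ g\mid p;\varphi^{-1},\ q]=A*(R'_\varphi\cdot[1,p\mid p,1]),$$

$$[h,g\mid\varphi^{-1};p,\ \varphi^{-1};q]=A*([1,p\mid p,1]\cdot R''_\varphi).$$

The case of $Y$ is the transpose of that of $X$. ∎

Since $R_{1\otimes\varphi\otimes1}=1\otimes R_\varphi\otimes1$, exchanging two adjacent positions of an interface costs one $R_\gamma$. In particular, $D_\nabla^\top$ is obtained from one $D_\nabla$ and a fixed number of $R_\gamma$, by reversing all interfaces.

## 2 Short derivations of pullbacks

In this section and the next we work in $\mathbf{Th}[\Sigma]$.

### 2.1 Adding one node

**Lemma 2.1.** Let $a\in\Sigma\cup\{\nabla\}$ and let $(a\otimes1,b)$ be unifiable, where $b$ has $m$ variables. If $a=\nabla$, assume that $b_1$ and $b_2$ are variables. Then some pullback of this pair is derivable using $O(m+1)$ occurrences of $R_\gamma$ together with

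- one operator tile, if $a\in\Sigma$;
- at most two occurrences of $R_\nabla$ or $D_\nabla$, if $a=\nabla$.

The same holds for the pair $(b,a\otimes1)$.

*Proof.* If $b=b';(a\otimes1)$, take $(R_a\otimes1)\cdot[1,b'\mid b',1]$. This covers $a=\nabla$ with $b_1=b_2$. It also covers $a=f$ with $b_1$ not a variable, since unifiability forces the head of $b_1$ to be $f$.

Suppose $a=f$ and $b_1$ is a variable. Move this variable to the first position. Then $b=(\nabla\otimes1);(1_1\otimes r)$, where $r$ lists the other components of $b$. Take

$$([f,1\mid1,f]\otimes[1,r\mid r,1])\cdot(D_f\otimes1).$$

Suppose $a=\nabla$ and $b_1\ne b_2$. Move these variables to the first two positions. Then $b=(\langle x_1,x_2,x_1,x_2\rangle\otimes1);(1_2\otimes r)$. Take

$$([\nabla,1\mid1,\nabla]\otimes[1,r\mid r,1])\cdot(C\otimes1),$$

where $C$ is a pullback of $(\nabla\otimes1_2,\langle x_1,x_2,x_1,x_2\rangle)$. Up to permutations of its interfaces, $C$ is $(D_\nabla^\top\otimes1)\cdot D_\nabla$, which is a pullback of $(1_1\otimes\nabla\otimes1_1,\nabla\otimes\nabla)$.

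For the last assertion, transpose these derivations. ∎

### 2.2 Derivations from term graphs

Represent each of $h:X\to Z$ and $g:Y\to Z$ by an acyclic term graph. Such a graph has one node for each variable, some operator nodes with pointers to their arguments, and $Z$ root pointers. Let $N$ be the total number of operator nodes in the two graphs and $L$ the total number of pointers. The *size* of the pair is $n=X+Y+N+L$.

If $[h,g\mid p,q]$ is a pullback, the *value* of a node is the term it denotes after the substitution $p$ or $q$.

**Lemma 2.2.** The value of every node is a variable or the value of some operator node.

*Proof.* Otherwise, some variable node has a non-variable value $u$ that no operator node has. Replace every occurrence of $u$ in $p$ and $q$ by a fresh variable. This replacement commutes with the operator at each operator node, so the result is again a unifier. It has fewer operator occurrences than $(p,q)$ and therefore is not an instance of the mgu, a contradiction. ∎

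The lower bounds use two invariants. The first is

$$\chi(A)=P+Z-X-Y.$$

It vanishes on identity squares and is additive under all three compositions.

For the second, let $A$ be a pullback with diagonal $\delta=p;h=q;g$. Suppose $\delta_i$ and $\delta_j$ are distinct variables. Then

$$(i,j),\qquad(h_i,h_j),\qquad(g_i,g_j),\qquad(\delta_i,\delta_j)$$

are pairs of distinct positions in $Z,X,Y,P$ respectively. An unordered pair of variables of $P$ is *twisted* if it equals $\{\delta_i,\delta_j\}$ for some $i,j$ such that an odd number of these four pairs are increasing. Let $\tau(A)$ be the number of twisted pairs.

Identity squares have $\tau=0$, and $\tau$ is additive under $\otimes$. In $A*B$, the parity for $(i,j)$ is the sum of the parities for $(i,j)$ in $A$ and for $(h_i,h_j)$ in $B$, because the two shared interfaces are counted twice. So a twisted pair of $A*B$ is twisted in $B$ or is the image of a twisted pair of $A$. Hence $\tau$ is subadditive under all three compositions.

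**Theorem 2.3.**

1. Every pullback of a pair of size $n$ has a derivation over $\mathcal B(\Sigma)$ with at most $N$ operator tiles, at most $2L$ occurrences of $R_\nabla$ and $D_\nabla$ together, and $O(n^2)$ occurrences of $R_\gamma$.
2. Over any finite basis, some pullbacks of size $O(n)$ need derivations of length $\Omega(n^2)$. Some need length $\Omega(n)$ even if all squares of permutations are available at no cost.

*Proof.* (1) It suffices to derive some pullback of $(h,g)$, since a final permutation of $P$ costs $O(n^2)$ occurrences of $R_\gamma$. We proceed recursively, using the first case that applies. By symmetry, assume that the node chosen lies in the graph of $h$.

*Case A: some variable node has at least two incoming pointers and its value is a variable.* Move that variable to the first position and redirect one of the pointers to a new variable. This writes $h=(\nabla\otimes1);h'$.

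*Case B: there is an operator node.* Choose one whose value has least size, and let $f$ be its label. By Lemma 2.2, the values of its arguments are variables, so the arguments are variable nodes. Since Case A does not apply, they are distinct and have no other incoming pointer. Move them to the front, delete them, and turn the operator node into a variable. This writes $h=(f\otimes1);h'$.

*Case C: neither applies.* By Lemma 2.2 all values are variables, so both $h$ and $g$ are tuples of distinct variables. After permuting $X$ and $Y$, we have $h={!}\otimes1_Z$ and $g=1_Z\otimes{!}$. A pullback is $[!,1\mid1,!]\otimes1\otimes[1,!\mid!,1]$.

In Cases A and B we have $h=(a\otimes1);h'$, and $(h',g)$ is unifiable. Recursively derive a pullback $A'=[h',g\mid p',q']$. Its universal property gives $\theta$ with $\theta;p'=p;(a\otimes1)$, so $(a\otimes1,p')$ is unifiable. In Case A the components $p'_1,p'_2$ are variables, because their instances under $\theta$ are. Lemma 2.1 therefore supplies a pullback $B$ of $(a\otimes1,p')$, and $A'*B$ is a pullback of $(h,g)$.

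To count the steps, consider the sum over all nodes of $\max(\text{indegree}-1,0)$. Initially it is at most $L$. Case A lowers it by one and preserves $N$. Case B preserves it and lowers $N$ by one. Thus Case A occurs at most $L$ times and Case B at most $N$ times.

Each step adds at most one variable, so all interfaces have size $O(n)$. Case A uses $O(n)$ symmetries, Case B uses $O((k+1)n)$ for an operator of arity $k$, and Case C uses $O(n^2)$. The arities sum to at most $L$, which gives the stated totals.

(2) On a finite basis, $\chi$ and $\tau$ are bounded. If $\sigma$ reverses $n$ variables, then $\tau(R_\sigma)=\binom n2$, which gives the first bound. Also $\chi(R_\nabla^{\otimes n})=n$, while $\chi$ vanishes on squares of permutations, which gives the second. ∎

Part (1) includes the representation theorem. It also gives derivations of length $O(n^2)$ over any other basis, by substituting a fixed derivation for each member of $\mathcal B(\Sigma)$.

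## 3 The smallest basis

### 3.1 Packing many tiles into one

For $a:k\to1$ consider the pullback

$$G_a=[\langle1_k,a\rangle\otimes1_1,\ 1_k\otimes\nabla\mid\langle1_k,a\rangle,\langle1_k,a\rangle].$$

When $a=1_1$ this is $D_\nabla$. Define

$$W=\Big(\bigotimes_{f\in\Sigma}G_f^\top\Big)\otimes R_\gamma\otimes D_\nabla\otimes\Big(\bigotimes_{f\in\Sigma}G_f\Big).$$

**Proposition 3.1.** If $\Sigma$ contains a constant, then $\{W,R_\nabla\}\cup\{R_f:f\in\Sigma\}$ is a basis. Otherwise, this set together with $D_\nabla$ is a basis.

*Proof.* Write $C\rightsquigarrow C'$ if $C'$ results from pasting derivable squares onto the sides of $C$. Such a step can be applied to one factor of a parallel composite, by pasting identity squares onto the other factors.

Let $I_k=[!_k,1_0\mid1_k,!_k]$, so that $I_k\otimes I_l=I_{k+l}$. Put $e=\langle1_k,a\rangle$. Then

$$([e,1\mid1,e]\otimes I_1^\top)\cdot G_a=[e,1\mid1,e],\qquad I_{k+1}*[e,1\mid1,e]=I_k.$$

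Thus $G_a\rightsquigarrow I_k$ and $G_a^\top\rightsquigarrow I_k^\top$. Consequently $W\rightsquigarrow I_k^\top\otimes R_\gamma\otimes I_l$ for some $k,l$.

Choose $b:2\to2+l$ with $b;(1_2\otimes{!_l})=1_2$. Then

$$(R_\gamma\otimes I_l)*[b,1\mid1,b]=R_\gamma.$$

The factor $I_k^\top$ is removed symmetrically. Hence $R_\gamma$ is derivable, and by Lemma 1.2 interfaces can be permuted freely. In particular, parallel factors can be reordered, and $R_\gamma\rightsquigarrow[1_2,1_2\mid1_2,1_2]\rightsquigarrow I_2$.

It follows that, for each factor $C$ of $W$, some square $C\otimes I_k\otimes I_l^\top$ is derivable. We now remove the extra factors.

If $c$ is a constant, then $I_1*[c,1\mid1,c]$ is the empty square, and similarly for $I_1^\top$. So every factor of $W$ is derivable.

Suppose there are no constants, so that $D_\nabla$ is given. Let $A=[h,g\mid p,q]$ with $p_1$ a variable. Then

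$$(A\otimes I_1)*[\langle1_X,x_1\rangle,\ p\otimes1_1\mid p,\ \langle1_P,p_1\rangle]=A.$$

Up to permutations, the second square is a pullback covered by the case $a=\nabla$ of Lemma 2.1, so it is derivable. Symmetrically, $I_1^\top$ can be removed when $q_1$ is a variable. Both conditions hold for $G_f$ and $G_f^\top$, since $f$ has positive arity, and they persist when factors are added on the right. So again every factor of $W$ is derivable.

Finally, for $f$ of arity $k$ we have $D_f=(I_k\otimes[1,\nabla\mid\nabla,1])*G_f$, and symmetrically for $D_f^\top$. Thus all of $\mathcal B(\Sigma)$ is derivable. ∎

### 3.2 Counting symbols

Let $\#_s t$ be the number of occurrences of an operator or variable $s$ in the tuple $t$, written without sharing. For a pullback $A=[h,g\mid p,q]$ and a symbol $s$ that is an operator or a variable of $P$, put

$$d_s(A)=\#_s(p;h)+\#_s1_P-\#_sp-\#_sq,\qquad w(A)=\sum_sd_s(A).$$

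Direct computation gives the following values.

- All $d_s$ vanish on identity squares and on $R_\gamma,D_\nabla,D_f,D_f^\top$.
- On $R_f$, the only nonzero value is $d_f=1$.
- On $R_\nabla$, the only nonzero value is $d_{x_1}=1$.

**Lemma 3.2.** All $d_s$ are nonnegative on pullbacks. Under each composition of pullbacks, $w$ and each $d_f$ with $f\in\Sigma$ are superadditive. A composite of two pullbacks with $w=0$ has $w=0$.

*Proof.* Parallel composition is immediate. Let $B=[h',p\mid p',\theta]$. Comparing the definitions for $A*B$ and $B$ gives

$$d_s(A*B)-d_s(B)=\#_s(\theta;p;h)+\#_s\theta-\#_s(\theta;p)-\#_s(\theta;q).$$

Therefore

$$d_s(A*B)=d_s(B)+\sum_i d_{x_i}(A)\,\#_s\theta_i+\begin{cases}d_s(A)&\text{if }s\in\Sigma,\\0&\text{otherwise.}\end{cases}$$

Nonnegativity follows by induction on a derivation over $\mathcal B(\Sigma)$. The other claims follow from the same formula, since each $\theta_i$ contains at least one symbol. ∎

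Say that a pullback *collides at* $f$ if $h_i$ and $g_i$ both have head $f$ for some $i$. Say that it *branches* if $P=1$ and the variable occurs at least twice in $p$ and at least twice in $q$. Identity squares have neither property.

**Lemma 3.3.** If a composite of two pullbacks collides at $f$, so does one of them. If $\Sigma$ has no constants, the same holds for branching.

*Proof.* Both claims are clear for $\otimes$. Consider $A*B$, where $A=[h,g\mid p,q]$ and $B=[h',p\mid p',\theta]$.

Suppose $(h';h)_i$ and $g_i$ have head $f$. If $h_i$ is not a variable, $A$ collides at $f$. If $h_i=x_j$, then $h'_j$ has head $f$, and so does $p_j=(q;g)_i$. Hence $B$ collides at $f$.

Suppose $A*B$ branches, with variable $z$. If $\#_z\theta\ge2$, then $B$ branches. Otherwise $\#_z\theta=1$. Without constants every term in $\theta$ contains $z$, so $\theta$ has one component and $A$ has $P=1$. The variable of $A$ occurs $\#_z(\theta;q)\ge2$ times in $q$. In $p$ it occurs

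$$\#_z(\theta;p)=d_z(B)+\#_zp'\ge2$$

times. So $A$ branches. ∎

**Theorem 3.4.** The least cardinality of a basis for $\mathbf{Th}[\Sigma]$ is $|\Sigma|+2$ if $\Sigma$ contains a constant, and $|\Sigma|+3$ otherwise.

*Proof.* Proposition 3.1 gives the upper bounds.

The only member of $\mathcal B(\Sigma)$ that collides at $f$ is $R_f$. By Theorem 2.3 and Lemmas 3.2 and 3.3, every pullback that collides at $f$ therefore has $d_f\ge1$.

Now let $S$ be any basis. Applying the two lemmas to derivations over $S$ produces the following members of $S$.

1. For each $f\in\Sigma$, a derivation of $R_f$ uses a member that collides at $f$. This member satisfies $1\le d_f\le w\le w(R_f)=1$.
2. A derivation of $R_\nabla$ uses a member with $w>0$ and with $d_f=0$ for all $f\in\Sigma$.
3. A derivation of $R_\gamma$ uses a member with $\tau>0$. This member has $w=0$ and $P\ge2$.
4. If there are no constants, a derivation of $D_\nabla$ uses a member that branches. This member has $w=0$ and $P=1$.

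These members are pairwise distinct. ∎

## 4 Tiles and equations

A square $[h,g\mid p,q]$ *holds* in an algebra $M$ if $z\mapsto(p(z),q(z))$ maps $M^P$ onto

$$\{(x,y)\in M^X\times M^Y:h(x)=g(y)\}.$$

It holds *exactly* if this map is a bijection. These conditions say that the interpreted square is a weak pullback, respectively a pullback, of sets. Each is satisfied by identity squares and preserved by the three compositions.

Assume that $E$ is consistent, that is, it does not imply $x=y$. Let $F$ be its free algebra on countably many generators. An *mgu square* is a square that holds in $F$. This says that $(p,q)$ is an mgu of $(h,g)$ modulo $E$.

The pullbacks of $\mathbf{Th}[\Sigma,E]$ are the squares that hold exactly in $F$. Indeed, cones with apex $m$ are solutions in the free algebra $F_m$. The algebra $F$ is the union of the $F_m$, and every nonempty $F_m$ is a retract of $F$. If $F_0$ is empty, a cone with apex $0$ requires $X=Y=0$, and exactness in $F$ then forces $P=0$.

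### 4.1 Theories without a finite basis

We write the binary operation additively. Let $m_\ell:1\to1$ be the sum of $\ell$ copies of $x_1$.

**Theorem 4.1.** Consider the theory of semigroups, monoids or groups, commutative or not, or the theory of commutative monoids with finitely many additional free operators. In none of these theories does a finite set of mgu squares derive all pullbacks.

*Proof.* In each case $m_\ell$ is injective on $F$, so $R_{m_\ell}$ is a pullback. For each prime $\ell$ we give a model in which $m_\ell$ is not injective, so that $R_{m_\ell}$ does not hold. We show that any fixed mgu square holds in these models for all but finitely many $\ell$. Since holding is preserved by composition, this proves the theorem.

When there are no free operators, counting variable occurrences, with signs in the case of groups, gives an integer matrix $u$ for $\langle p,q\rangle$ and an integer matrix $v$ for $h(x)-g(y)$. They satisfy $vu=0$.

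*Groups and semigroups.* The model is $\mathbb Z/\ell$. The square holds in $F_1$, which is $\mathbb Z$ or $\mathbb N_{>0}$. We claim that $\ker v=\operatorname{im}u$ over $\mathbb Q$. For $\mathbb Z$ this is immediate. For $\mathbb N_{>0}$, the kernel contains the strictly positive vector $u(1,\dots,1)$. It is therefore spanned by its strictly positive integer vectors, all of which lie in $\operatorname{im}u$.

For all but finitely many $\ell$, reduction modulo $\ell$ preserves the ranks of $u$ and $v$. The square then holds in $\mathbb Z/\ell$.

*Monoids.* The model is the additive monoid

$$M_\ell=\{(0,0)\}\cup(\mathbb Q_{>0}\times\mathbb Z/\ell).$$

The square holds in $\mathbb N$, so every nonnegative rational vector $a\in\ker v$ is a nonnegative combination of the columns $u_j$ of $u$. Let $I$ be the support of $a$, and let $J$ index the columns supported in $I$. Only these columns can occur in a nonnegative combination supported in $I$.

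Represent $a-\varepsilon\sum_{j\in J}u_j$ in this way, for small $\varepsilon>0$. This gives $a=\sum_{j\in J}\alpha_ju_j$ with all $\alpha_j>0$. Representing $a+\varepsilon c$ shows that the same columns span all vectors $c\in\ker v$ supported in $I$. This spanning property is a rank condition on submatrices determined by $I$. There are finitely many $I$, so for all but finitely many $\ell$ it holds modulo $\ell$ for every support that occurs.

A solution in $M_\ell$ is a pair $(a,b)$, where $a$ is as above and $b\in\ker(v\bmod\ell)$ is supported in $I$. Write $b=\sum_{j\in J}\beta_ju_j$. Then $(a,b)$ is the image of the tuple with entries $(\alpha_j,\beta_j)$ on $J$ and $(0,0)$ elsewhere.

*Commutative monoids with free operators.* The model is $\widehat M_\ell=M_\ell\times\mathbb N^{(\mathrm{At})}$. The set $\mathrm{At}$ of *atoms* is defined inductively to consist of the formal expressions $f(\bar a)$, where $f$ is a free operator and $\bar a$ is a tuple from $\widehat M_\ell$. It suffices to show that, for all but finitely many $\ell$, every solution of $h=g$ in $\widehat M_\ell$ is an instance of a unifier.

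By naming subterms, replace $h=g$ with a system of *pure* equations in $+$ and $0$ and *definitions* $x=f(\bar y)$. Let $a$ be a solution. Let $\mathrm{At}_0$ be the finite set of atoms $a(x)$ for which $x$ is the left side of a definition. For every variable $x$ write uniquely

$$a(x)=r_x+\sum_{\alpha\in\mathrm{At}_0}n_{x,\alpha}\,\alpha,\qquad r_x\in M'=M_\ell\times\mathbb N^{(\mathrm{At}\setminus\mathrm{At}_0)}.$$

The tuple $r$ solves the pure system made of

- the original pure equations,
- the equation $x=0$ for each definition $x=f(\bar y)$, and
- the equation $x=y$ whenever $a(x)=a(y)$.

Only finitely many such systems can arise. Each has an mgu $\sigma$, because the nonnegative integer solutions of a homogeneous linear system form a finitely generated monoid. A system $s=t$ is the pair $(\langle s,t\rangle,\langle1,1\rangle)$, so the previous case applies to it. For all but finitely many $\ell$, these finitely many mgu squares hold in $M_\ell$, and hence in $M'$. Thus $r=\sigma(z)$ for some tuple $z$ from $M'$.

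For each $\alpha\in\mathrm{At}_0$ choose a definition $x=f(\bar y)$ with $a(x)=\alpha$. Define terms

$$\theta_\alpha=f(\theta_{\bar y}),\qquad\theta_x=\sigma_x+\sum_\alpha n_{x,\alpha}\theta_\alpha.$$

The recursion is well founded, since the atoms of $a(\bar y)$ are constructed before $\alpha$. The substitution $\theta$ solves the pure equations, because $\sigma$ and each tuple $(n_{x,\alpha})_x$ do. Also, $a(x)=a(y)$ implies $\theta_x=\theta_y$. For any definition $x=f(\bar y')$ with $a(x)=\alpha$, we therefore have $\theta_x=\theta_\alpha=f(\theta_{\bar y'})$. So $\theta$ is a unifier, and induction on the atoms gives $\theta(z)=a$. ∎

Fix a finitely presented torsion-free group $G$ with unsolvable word problem (Collins and Miller 1999).

**Proposition 4.2.** It is undecidable whether a finitely presented theory has a finite basis.

*Proof.* For a word $\xi$ in the generators of $G$, let $\Lambda$ be the ring obtained from $\mathbb Z[G]$ by freely adjoining $a,b$ subject to $a\xi b=ab+1$. A finite presentation of the theory of $\Lambda$-modules is computable from $\xi$.

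If $\xi=1$ in $G$, then $\Lambda=0$ and there is exactly one arrow between any two objects. By Lemma 1.2, the squares $R_\varphi$ for the two arrows between $0$ and $1$ form a basis.

Suppose $\xi\ne1$. Take $a$, $b$ and the nontrivial elements of $G$ as letters. Take the multiplication table of $G$ and $a\xi b\to ab+1$ as rewriting rules. These rules reduce length. Their only overlaps come from products of three group elements, and these are resolvable. By the diamond lemma (Bergman 1978), the irreducible words form a $\mathbb Z$-basis of $\Lambda$. So for every prime $\ell$, the square $R_{m_\ell}$ is a pullback and $\Lambda/\ell\Lambda\ne0$.

Interpret a pullback $A$ in the module $\Lambda$, and put $c(A)=\Lambda^Z/(\operatorname{im}h+\operatorname{im}g)$. Since $h^{-1}(\operatorname{im}g)=\operatorname{im}p$, the map $h$ induces an exact sequence

$$0\to c(B)\to c(A*B)\to c(A)\to0.$$

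Moreover, $c$ vanishes on identity squares and takes $\otimes$ to $\oplus$. As $c(R_{m_\ell})=\Lambda/\ell\Lambda$, every basis has a member $A$ such that $c(A)$ is nonzero and annihilated by $\ell$. Different primes need different members, so no basis is finite. ∎

### 4.2 Hidden operators

Let $E$ be consistent and recursively enumerable (r.e.). Let $\mathcal K$ be either the class of pullbacks or the class of mgu squares of $\mathbf{Th}[\Sigma,E]$.

**Definition 4.3.** A *hidden basis* for $\mathcal K$ consists of a finite signature $\Gamma\supseteq\Sigma$ and a finite set $S$ of squares of $\mathbf{Th}[\Gamma,E]$, such that a square whose sides are tuples of $\Sigma$-terms is derivable over $S$ if and only if it belongs to $\mathcal K$.

As in any tile system, the members of $S$ need not commute.

Identify the countably infinite set $F$ with $\mathbb N$ by an arbitrary bijection. Every new operator will be interpreted by a function on $F$, which need not be computable. We begin with zero $\mathsf o$, successor $\mathsf s$, and a bijection $\pi:F^2\to F$ with inverse $\langle\mathsf{fst},\mathsf{snd}\rangle$. The numeral $\mathsf s^i(\mathsf o)$ is written $\bar i$.

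Call a square *valid* if it holds exactly in the expanded algebra, when $\mathcal K$ is the class of pullbacks. When $\mathcal K$ is the class of mgu squares, we require only that it hold. Valid squares derive only valid squares, and the valid squares over $\Sigma$ are the members of $\mathcal K$. Thus any finite set of valid squares that derives all of $\mathcal K$ is a hidden basis.

**Lemma 4.4.** Let $S$ be a finite set of valid squares over a finite signature $\Gamma$, and let $E'$ be an r.e. set of $\Gamma$-equations true in $F$. Over some finite extension of $\Gamma$, there is a finite set of valid squares that derives every square derivable over $S$ modulo $E'$.

*Proof.* We first replace $E'$, which we may assume nonempty, by finitely many true equations.

Number the $\Gamma$-terms bijectively so that the code $\mathsf v(i)$ of $x_{i+1}$ is primitive recursive, as is the action $\tilde f$ of each $f\in\Gamma$ on codes. Choose primitive recursive functions $\lambda,\rho$ that enumerate the codes of the two sides of the equations in $E'$. Let $\mathsf{ev}(c,y)$ be the value of the term with code $c$ when $x_{i+1}$ is assigned $\mathsf{fst}(\mathsf{snd}^i(y))$.

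Add these functions as operators. Take the finitely many defining equations of the primitive recursive functions, with their auxiliary functions, together with

$$\mathsf{fst}(\pi(x,y))=x,\qquad\mathsf{snd}(\pi(x,y))=y,$$

$$\mathsf{ev}(\mathsf v(\mathsf o),y)=\mathsf{fst}(y),\qquad\mathsf{ev}(\mathsf v(\mathsf s(x)),y)=\mathsf{ev}(\mathsf v(x),\mathsf{snd}(y)),$$

$$\mathsf{ev}(\tilde f(x_1,\dots,x_k),y)=f(\mathsf{ev}(x_1,y),\dots,\mathsf{ev}(x_k,y))\quad(f\in\Gamma),$$

$$\mathsf{ev}(\lambda(x),y)=\mathsf{ev}(\rho(x),y).$$

All these equations are true. They imply each member of $E'$: in the last one, substitute a numeral for $x$ and $\pi(x_1,\pi(x_2,\dots,\pi(x_k,\mathsf o)))$ for $y$.

Next, for each of these equations $l=r$, add to $S$ the valid squares $[l,1\mid1,r]$ and $[r,1\mid1,l]$ and their transposes. A rewriting step on a tuple replaces $a;(l\otimes1);b$ by $a;(r\otimes1);b$, or conversely. Hence $[t,1\mid1,t']$ and its transpose are derivable whenever the equations imply $t=t'$. Pasting such squares replaces any side of a square by a provably equal one. The lemma follows by induction on derivations. ∎

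**Theorem 4.5.** The class $\mathcal K$ has a hidden basis if and only if it is recursively enumerable.

*Proof.* Derivations modulo $E$ can be enumerated, which gives necessity. Conversely, let $A_0,A_1,\dots$ be a computable enumeration of $\mathcal K$.

*Reduction to five families.* For the moment, allow arbitrary functions between powers of $F$ as sides of squares. Let $A_e=[h,g\mid p,q]$, and put $g'=\langle g,1_Y,\mathsf o\rangle:Y\to Z+Y+1$. Then

$$A_e=([h,1\mid1,h]\otimes I_{Y+1}^\top)\cdot A'_e,\qquad A'_e=[h\otimes1_{Y+1},\ g'\mid\langle p,q,\mathsf o\rangle,\ q].$$

The square $A'_e$ is valid, since its equation has the same solutions as $h(x)=g(y)$, with determined coordinates appended.

Put $Y^*=\min(Y,1)$ and $P^*=\min(P,1)$, and choose bijections

$$F^{X+Y+1}\cong F,\qquad F^Y\cong F^{Y^*},\qquad F^P\cong F^{P^*}.$$

Both $g'$ and $1_{Y^*}\otimes\mathsf o$ are injections whose images have countably infinite complement. So there is a bijection $F^{Z+Y+1}\cong F^{Y^*+1}$ that carries the first to the second. The four bijections turn $A'_e$ into a valid square $B_e$ with trigger $1_{Y^*}\otimes\mathsf o$. The squares $B_e$ fall into four families according to $(Y^*,P^*)$.

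Every bijection between positive powers of $F$ is a composite of maps $\pi\otimes1$, one permutation $\varphi$ of $F$, and maps $\pi^{-1}\otimes1$. By Lemma 1.2, $A_e$ is therefore derivable from $B_e$, $R_\pi$, $R_{\pi^{-1}}$ and finitely many squares $R'_\varphi$, for permutations $\varphi$ of $F$. The shape of this derivation depends only on the interfaces of $A_e$. The squares $R'_\varphi$ needed for all $e$ form a fifth family.

Each family is countable, and its members are valid and have the same interfaces and the same trigger.

*One square for each family.* List a nonempty family as $[h^i,g\mid p^i,q^i]$, $i\in\mathbb N$, where $g$ now denotes its common trigger. Make one entry for each use, in order of use as $e$ increases, and pad by repetition if the list is finite. Add tuples of operators $\mathsf h,\mathsf p,\mathsf q$ interpreted by

$$\mathsf h(i,x)=h^i(x),\qquad\mathsf p(i,z)=p^i(z),\qquad\mathsf q(i,z)=q^i(z).$$

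The square $U=[\mathsf h,g\mid\langle x_1,\mathsf p\rangle,\mathsf q]$ is valid, as one sees by fixing the first coordinate. Put

$$V_i=[\bar i\otimes1,\ \langle x_1,\mathsf p\rangle\mid\mathsf p(\bar i,-),\ \bar i\otimes1].$$

Then $U*V_i=[\mathsf h(\bar i,-),g\mid\mathsf p(\bar i,-),\mathsf q(\bar i,-)]$, which denotes the $i$-th member of the family.

Let $\Gamma$ be the finite signature obtained so far. Each $V_i$ is a pullback of $\mathbf{Th}[\Gamma]$, and counting symbols gives $w(V_i)=0$. By Theorem 2.3 and Lemma 3.2, it is derivable from $R_\gamma$, $D_\nabla$ and the $D_f,D_f^\top$ with $f\in\Gamma$. These squares are valid under every interpretation. Let $S$ consist of them, $R_\pi$, $R_{\pi^{-1}}$ and the at most five squares $U$.

*Matching the sides.* Every auxiliary function in the derivation of $A_e$ is now named by a $\Gamma$-term. The indices $i$ that it uses are computable from the interfaces of $A_0,\dots,A_e$. So we can compute from $e$ a formal expression over $S$ in which the sides to be glued agree as functions on $F$, and whose outer sides agree as functions with those of $A_e$.

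Let $E'$ consist of the equations expressing these agreements, for all $e$. This set is r.e. and true in $F$, and every $A_e$ is derivable over $S$ modulo $E'$. Lemma 4.4 now gives a finite set of valid squares that derives all of $\mathcal K$. ∎

**Corollary 4.6.** If finite complete sets of $E$-unifiers are computable, then both the pullbacks and the mgu squares have hidden bases.

*Proof.* A square is an mgu square if and only if it commutes and each member of a finite complete set of unifiers factors through it. It is a pullback if and only if, in addition, each member of a finite complete set for $\langle p,q\rangle(z)=\langle p,q\rangle(z')$ identifies $z$ with $z'$. These conditions are r.e. ∎

The hypothesis holds for commutative semigroups, commutative monoids and abelian groups, with or without free operators (Baader and Snyder 2001). For the commutative theories of Theorem 4.1, hidden operators are thus both necessary and sufficient.

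**Example 4.7.** Finite presentability alone does not give a hidden basis. In the theory of $\mathbb Z[G]$-modules, $R_{1-\xi}$ belongs to $\mathcal K$ exactly when multiplication by $1-\xi$ is injective on $\mathbb Z[G]$. Since $G$ is torsion-free, this happens exactly when $\xi\ne1$ in $G$. That condition is not r.e.

## Conclusions and future work

For syntactic unification we have determined the least size of a basis and the optimal order of growth of derivations. For equational unification we have shown that finite bases can fail to exist in the most familiar theories, and we have characterized when hidden operators restore them.

Two matters remain open. The hidden bases of Theorem 4.5 come from a coding argument and carry no efficiency guarantee, so small explicit ones for associativity and commutativity would be useful. Also, our results concern problems that have a single mgu. Problems with several incomparable unifiers would require families of tiles.
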